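\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ih}{\hat{\imath}}

\begin{document}

\title{Non-Asymptotic Sample Complexity of Active Tests for Overlapping Hypotheses in Arbitrary Bandit Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} We study active tests of possibly overlapping hypotheses in bandit models. As the risk $\delta$ vanishes, their sample complexity is governed by $T^*\ln(1/\delta)$, where $T^*$ is the characteristic time of the instance. We determine how accurate this formula is at a \emph{fixed} risk, with no structural assumption on the hypotheses. We first show that the best $\delta$-correct strategy for a given Gaussian instance needs $T^*\ln(1/\delta)$ observations up to one logarithmic factor, whatever the dimension of the model, and even with infinitely many arms. When very many answers are correct, a fractional version of $T^*$ takes its place. With $K$ arms, the worst value of the factor is of order $\ln(2+K/\ln(1/\delta))$. We then give a single strategy that, on every instance of every $K$-armed problem, uses on average at most $T(L+CK^{1/3}L^{2/3}+CK)$ observations. Here $T=\max(1,T^*)$, $L=\ln(1/\delta)+2\ln(1+\ln T)$, and $C$ depends only on the family of distributions. Each correction term is of optimal order. In particular, the asymptotic formula is uniformly attainable over instances of bounded characteristic time exactly when $\ln(1/\delta)$ is large compared to $K$.}

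\section{INTRODUCTION}

A statistician who must answer a question about several random sources can often choose which source to observe next, and when to stop. In this \emph{active testing} problem, which goes back to \citet{Chernoff}, the sources are the $K$ arms of a bandit instance $\mu$, and each possible answer is correct on some region of the parameter space. The regions overlap whenever an approximate answer is acceptable. A strategy is \emph{$\delta$-correct} if it returns a wrong answer with probability at most $\delta$. One wants its expected number of observations $\E_\mu[\tau]$ to be small. Throughout the paper we write
\[\ell=\ln(1/\delta).\]

In the limit $\delta\to0$ the optimal value is $(1+o(1))T^*(\mu)\ell$, where the \emph{characteristic time} $T^*(\mu)$ solves an explicit max-min problem. This was proved by \citet{GK16} for best-arm identification, by \citet{GK21} for near-optimal arm identification under regularity conditions, and by \citet{DK} for finitely many overlapping hypotheses. See also \citet{DS} for recent work on optimal rates.

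Much less is known about what $T^*$ means at a given risk. For instances that lie in several regions, \citet{GK21} leave open the existence of sharp non-asymptotic lower bounds. Terms that do not depend on $\delta$ can dominate the sample complexity \citep{Simchowitz,Chen}. For best-arm identification, these terms are now understood up to constants through the solution of the gap-entropy conjecture \citep{AKL,YZZ}. For general problems, the closest results that we know are the following three.
\begin{itemize}
\item For disjoint regions and Gaussian arms, \citet{Chen} obtain $O(T^*(\ell+K^3+K\ln(1/\Delta)))$ observations, where $\Delta$ is the distance from $\mu$ to the other regions. They also show that $\Omega(T^*(\ell+K))$ observations can be necessary.
\item For disjoint regions, \citet{DKM} obtain the leading term $T^*\ell$. Their remainder is of order $\sqrt\ell$ up to logarithms, with a constant that grows faster than $T^*$.
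\item For overlapping regions, \citet{Poiani} bound the duration of Sticky Track-and-Stop. Their remainder is of order $\ell^{3/4}$ up to logarithms. It also contains a term $K^4$ and an instance-dependent delay that is not controlled by $T^*$.
\end{itemize}

We determine how far the sample complexity can be from $T^*\ell$, over all problems and at a fixed risk. This question has two readings, and they have different answers.

The first reading concerns the least expected duration $S_\delta(\mu)$ that a $\delta$-correct strategy can have \emph{on one given instance}. This is the quantity that instance-dependent lower bounds are about. For Gaussian arms, if $M$ answers are correct at $\mu$ and $\delta\le(M+1)^{-2}$, we prove that
\begin{equation}\label{eq:main1}
\tfrac1{12}\,T^*(\mu)\,\ell\;\le\;S_\delta(\mu)\;\le\;C\,T^*(\mu)\,\ell\,\ln\big(2+\min\{K/\ell,\,T^*(\mu)\}\big).
\end{equation}
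The constant is universal and $K$ may be infinite. No dimension, covering number or Gaussian width appears, and the logarithm cannot be improved. A fractional characteristic time gives a similar characterization with no restriction on $M$.

The second reading concerns one strategy that must be fast \emph{on all instances at once}. We construct a strategy such that, with $T=\max\{1,T^*(\mu)\}$ and $L=\ell+2\ln(1+\ln T)$,
\begin{equation}\label{eq:main2}
\E_\mu[\tau]\;\le\;T\,\big(L+CK^{1/3}L^{2/3}+CK\big).
\end{equation}
The constant depends neither on the regions nor on the instance, and there may be infinitely many answers. This closes the gap between $K$ and $K^3$ left by \citet{Chen}, with leading constant one and with overlaps allowed. The remainder is of optimal order. In particular, the exponent $1/2$ available for disjoint regions must become $2/3$ when the regions overlap.

Section~\ref{sec:frame} sets up the framework, and Section~\ref{sec:lb} derives the lower bounds from one change of measure inequality. Section~\ref{sec:instance} proves~\eqref{eq:main1} and its fractional version. Section~\ref{sec:strategy} describes the strategy that achieves~\eqref{eq:main2}. The proofs that the two upper bounds are sharp are in the appendices.

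\section{ACTIVE TESTS OF OVERLAPPING HYPOTHESES}\label{sec:frame}

\subsection{Problems and Strategies}

The set of arms $\cX$ and the set of answers are standard Borel spaces, and $K\le\infty$ is the number of arms. An \emph{instance} is a measurable map $x\mapsto\mu_x$ from $\cX$ to an interval $J$. Arm $x$ produces independent observations with mean $\mu_x$ from a one-parameter exponential family. We write $d(y,z)$ for the Kullback--Leibler divergence between the members with means $y$ and $z$. \emph{Except in Sections~\ref{sec:algo} and~\ref{sec:upper}, the arms are Gaussian with unit variance and $J=[0,1]$}, so that $d(y,z)=(y-z)^2/2$.

A \emph{problem} consists of a set $\cR$ of instances and, for each answer $i$, a region $\cR_i\subseteq\cR$ on which $i$ is correct. Let $\Lambda_i=\cR\setminus\cR_i$. We assume that $\{i:\lambda\in\Lambda_i\}$ is measurable for each $\lambda$. We also assume that no $\Lambda_i$ is empty, since otherwise no observation is needed.

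A \emph{strategy} selects arms $A_1,A_2,\dots$ on the basis of past observations and independent randomness. It observes $X_t$ from arm $A_t$, stops at a stopping time $\tau\ge0$, and returns an answer $\ih$.

\begin{definition}
A strategy is \emph{$\delta$-correct} if $\bP_\lambda(\tau<\infty,\ \lambda\in\Lambda_{\ih})\le\delta$ for all $\lambda\in\cR$. The \emph{sample complexity} $S_\delta(\mu)$ of $\mu\in\cR$ is the infimum of $\E_\mu[\tau]$ over all $\delta$-correct strategies.
\end{definition}

The letters $C$ and $c$ denote positive constants that may change from line to line. They are universal unless stated otherwise.

\subsection{The Characteristic Time and its Fractional Version}

For an instance $\theta$, not necessarily in $\cR$, a probability measure $w$ on $\cX$ and an answer $i$, let
\[
D(\theta,w,i)=\inf_{\lambda\in\Lambda_i}\int d(\theta_x,\lambda_x)\,w(dx),
\qquad T^*(\theta)^{-1}=\sup_{w,i}D(\theta,w,i).
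\]
An answer that is wrong at $\mu\in\cR$ has $D(\mu,w,i)=0$, so $T^*(\mu)$ is the usual characteristic time. In our Gaussian setting $d\le1/2$, hence $T^*\ge2$.

When many answers are correct, $T^*$ alone cannot describe $S_\delta$. Suppose that each of $M$ answers is wrong for exactly one instance, and that these instances are distinct. A uniformly random answer is then $(1/M)$-correct without any observation. The following quantity accounts for such randomization.

\begin{definition}
A \emph{plan} is a random pair $(i,\mathbf x)$ made of an answer and a finite list of arms $\mathbf x=(x_1,\dots,x_n)$, which may be empty and may contain repetitions. Given $\mu$, put $I(\mathbf x,\lambda)=\sum_{t\le n}d(\mu_{x_t},\lambda_{x_t})$. The \emph{fractional characteristic time} at risk $\delta$ is
\[
F_\delta(\mu)=\inf\Big\{\E[n]\;:\;\sup_{\lambda\in\cR}\E\big[\ind_{(\lambda\in\Lambda_i)}\,e^{-I(\mathbf x,\lambda)}\big]\le\delta\Big\},
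\]
where the infimum is over all plans.
\end{definition}

This is a linear program in the law of the plan, and it involves no sequential decision. It is related in spirit to randomized certificate complexity \citep{Aaronson} and to the constrained decision-estimation coefficient \citep{FGH}.

\section{SAMPLE COMPLEXITY LOWER BOUNDS}\label{sec:lb}

\subsection{A Change of Measure with Random Information}

The usual Kullback--Leibler inequality bounds the \emph{expected} information collected against an alternative. With overlapping hypotheses, the relevant alternative depends on the answer, so the information has to be kept inside the expectation. We use H\"older's inequality for this, as in strong converse proofs in information theory \citep{PV}. Write $I_t(\lambda)=\sum_{r\le t}d(\mu_{A_r},\lambda_{A_r})$.

\begin{lemma}\label{lem:com}
Consider any strategy, any instances $\mu$ and $\lambda$, and any event $E\subseteq(\tau<\infty)$ that is determined at time $\tau$. For all $s>0$,
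\[\E_\mu\big[\ind_E\,e^{-sI_\tau(\lambda)}\big]\le\bP_\lambda(E)^{s/(1+s)}.\]
\end{lemma}

\begin{proof}
Let $G_t=\sum_{r\le t}(\lambda_{A_r}-\mu_{A_r})(X_r-\mu_{A_r})$ and $I_t=I_t(\lambda)$. The likelihood ratio of $\lambda$ to $\mu$ is $e^{G_t-I_t}$, so $\E_\mu[\ind_Ee^{G_\tau-I_\tau}]=\bP_\lambda(E)$. The process $e^{-sG_t-s^2I_t}$ is a positive $\bP_\mu$-martingale started at $1$, so $\E_\mu[\ind_Ee^{-sG_\tau-s^2I_\tau}]\le1$. It remains to apply H\"older's inequality to
\[e^{-sI_\tau}=\big(e^{G_\tau-I_\tau}\big)^{s/(1+s)}\big(e^{-sG_\tau-s^2I_\tau}\big)^{1/(1+s)}.\qedhere\]
\end{proof}

We will twice use the following observation. For a random variable $G\ge0$ and a number $m\in(1,1/\delta)$,
\begin{equation}\label{eq:laplace}
\Big(\forall s>0,\ \ \E[e^{-sG}]\le m\,\delta^{s/(1+s)}\Big)\quad\Longrightarrow\quad\E[G]\ge\big(\sqrt\ell-\sqrt{\ln m}\big)^2.
\end{equation}
Indeed, Jensen's inequality gives $\E[G]\ge\ell/(1+s)-(\ln m)/s$, and one takes $s=\sqrt{\ln m}/(\sqrt\ell-\sqrt{\ln m})$.

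\subsection{Two Non-Asymptotic Lower Bounds}

\begin{theorem}\label{thm:lb}
Consider any problem and any $\mu\in\cR$.
\begin{enumerate}
\item For every integer $s\ge1$, $F_{\delta^{s/(1+s)}}(\mu)\le s\,S_\delta(\mu)$. In particular,
\[S_\delta(\mu)\ge F_{\sqrt\delta}(\mu)\qquad\text{and}\qquad S_\delta(\mu)\ge F_{e\delta}(\mu)/\lceil\ell\rceil.\]
\item If $M\ge1$ answers are correct at $\mu$ and $\delta<1/(M+1)$, then
\[S_\delta(\mu)\ge T^*(\mu)\big(\sqrt\ell-\sqrt{\ln(M+1)}\big)^2.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a $\delta$-correct strategy with $\E_\mu[\tau]<\infty$.

For the first statement, run it under $\mu$. Form the plan made of $\ih$ and of the list $(A_1,\dots,A_\tau)$ repeated $s$ times. Its mean length is $s\E_\mu[\tau]$. Lemma~\ref{lem:com} with $E=(\tau<\infty,\lambda\in\Lambda_{\ih})$ shows that it is feasible at risk $\delta^{s/(1+s)}$. The two special cases are $s=1$ and $s=\lceil\ell\rceil$.

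For the second statement, fix $0<T<T^*(\mu)$ and $s>0$. For a correct answer $i$, let $Z_i=\E_\mu[\ind_{(\ih=i)}e^{-s\tau/T}]$. We claim that $Z_i\le\delta^{s/(1+s)}$.

We may assume $Z_i>0$. Let $Q$ be the probability with density $\ind_{(\ih=i)}e^{-s\tau/T}/Z_i$ with respect to $\bP_\mu$. If $\E_Q[\tau]>0$, define a probability on the arms by
\[w(B)=\E_Q[\#\{t\le\tau:A_t\in B\}]\big/\E_Q[\tau].\]
Since $D(\mu,w,i)<1/T$, some $\lambda\in\Lambda_i$ satisfies $\E_Q[I_\tau(\lambda)-\tau/T]\le0$. If $\E_Q[\tau]=0$, every $\lambda\in\Lambda_i$ does. By Jensen's inequality and Lemma~\ref{lem:com},
\[Z_i\le Z_i\,\E_Q\big[e^{-s(I_\tau(\lambda)-\tau/T)}\big]=\E_\mu\big[\ind_{(\ih=i)}e^{-sI_\tau(\lambda)}\big]\le\delta^{s/(1+s)}.\]

Wrong answers have probability at most $\delta$. Hence $\E_\mu[e^{-s\tau/T}]\le(M+1)\delta^{s/(1+s)}$. Apply~\eqref{eq:laplace} and let $T$ tend to $T^*(\mu)$.
\end{proof}

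The second statement is an explicit finite-risk form of the asymptotic bound of \citet{DK}. It removes the factor $1/M$ from the non-asymptotic bound of \citet{GK21}, and it gives the left side of~\eqref{eq:main1}.

\section{THE SAMPLE COMPLEXITY OF A GIVEN INSTANCE}\label{sec:instance}

\subsection{A Multiscale Test}

A list of arms $\mathbf x$ carries the information $I(\mathbf x,\lambda)$ against each alternative $\lambda$. Observing the list once does not reject all alternatives, because a different statistic is needed for each of them. This is how the dimension enters the thresholds of generalized likelihood ratio tests. We avoid it by observing random parts of the list with higher precision.

Sampling at random scales is known in property testing as Levin's economical work investment strategy \citep{Goldreich}. \citet{Chen} used it to test $\mu=0$ against $\|\mu\|_2\ge1$ with $\tilde O(K)$ observations, and thereby to solve their own hard instances quickly. The version below applies to any list, and it recovers the full exponent $I(\mathbf x,\lambda)$ for every $\lambda$.

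\begin{lemma}\label{lem:multi}
Let $\mathbf x$ be a list of length $n$ with $k$ distinct arms, and let $r>0$. There is a sampling procedure, depending only on $\mu$, $\mathbf x$ and $r$, with the following properties.
\begin{itemize}
\item Under $\mu$, it terminates after at most $Cn\ln(2+k/r)$ observations on average.
\item Under any instance $\lambda$, it terminates with probability at most $e^{r-I(\mathbf x,\lambda)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For an arm $a$ and an integer $m\ge1$, define $\mathrm{Check}(a,m)$ as follows. For $q=1,2,\dots$, draw a new block of $16qm$ observations of $a$. Terminate if the mean of the block is within $1/(2\sqrt m)$ of $\mu_a$.

Under $\mu$, block $q$ fails with probability at most $2e^{-2q}\le1/2$. The expected cost is therefore at most $\sum_q16qm\,2^{1-q}=64m$. Now suppose that the instance is $\lambda$, and that $y=m(\lambda_a-\mu_a)^2\ge1$. A block succeeds only if its mean deviates from $\lambda_a$ towards $\mu_a$ by at least $|\lambda_a-\mu_a|/2$. Hence
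\begin{equation}\label{eq:check}
\bP_\lambda\big(\mathrm{Check}(a,m)\text{ terminates}\big)\le\sum_{q\ge1}e^{-2qy}\le e^{-y}.
\end{equation}

Let $H$ be the smallest nonnegative integer with $4^H\ge k/r$. For each arm $a$ that appears $\nu_a\ge1$ times in $\mathbf x$, the procedure runs $\mathrm{Check}(a,\nu_a)$. In addition, independently for $j=1,\dots,H$, it runs $\mathrm{Check}(a,4^j\nu_a)$ with probability $4^{1-j}$. It terminates when all these checks have terminated. Under $\mu$, its expected cost is at most $64n(1+4H)\le Cn\ln(2+k/r)$.

Under $\lambda$, put $y_a=\nu_a(\lambda_a-\mu_a)^2$, so that $I(\mathbf x,\lambda)=\sum_ay_a/2$. Let $p_a$ be the probability that all the checks of arm $a$ terminate. Different checks use independent observations, so the procedure terminates with probability $\prod_ap_a$. There are three cases.
\begin{itemize}
\item If $y_a\ge1$, then $p_a\le e^{-y_a}$ by~\eqref{eq:check}.
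\item If $4^{-j}\le y_a<4^{1-j}$ for some $1\le j\le H$, then~\eqref{eq:check} applies to the check of level $j$. Thus $p_a\le1-4^{1-j}(1-1/e)\le e^{-y_a/2}$.
\item The remaining arms have $y_a<4^{-H}$. Together they contribute at most $k4^{-H}/2\le r$ to $I(\mathbf x,\lambda)$.
\end{itemize}
It follows that $\prod_ap_a\le e^{r-I(\mathbf x,\lambda)}$.
\end{proof}

\subsection{A Dimension-Free Characterization}

\begin{theorem}\label{thm:instance}
For every problem, every $\mu\in\cR$ and every $\delta\le1/e$,
\begin{align}
S_\delta(\mu)&\le C\,T^*(\mu)\,\ell\,\ln\big(2+\min\{K/\ell,\,T^*(\mu)\}\big),\label{eq:ub1}\\
S_\delta(\mu)&\le C\,F_{\delta/4}(\mu)\,\ln\big(2+\min\{K,\,F_{\delta/4}(\mu)/\delta\}\big).\label{eq:ub2}
\end{align}
\end{theorem}

\begin{proof}
For~\eqref{eq:ub1}, assume that $T^*=T^*(\mu)$ is finite, and choose $(w,i)$ with $D(\mu,w,i)\ge1/(2T^*)$. Draw a list $\mathbf x$ of $n=\lceil16T^*\ell/3\rceil\le6T^*\ell$ independent arms from $w$. Run the procedure of Lemma~\ref{lem:multi} with $r=\ell$, and answer $i$ if it terminates.

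We have $e^{-z}\le1-3z/4$ on $[0,1/2]$. So under any $\lambda\in\Lambda_i$, the probability of answering is at most
\[e^\ell\Big(\int e^{-d(\mu_x,\lambda_x)}w(dx)\Big)^n\le e^{\ell-3n/(8T^*)}\le\delta.\]
The strategy is therefore $\delta$-correct. Its cost under $\mu$ is as claimed, because $k\le\min\{K,6T^*\ell\}$.

For~\eqref{eq:ub2}, let $F>F_{\delta/4}(\mu)$. Draw $(i,\mathbf x)$ from a plan that is feasible at risk $\delta/4$ and has mean length at most $F$. If $n>4F/\delta$, which has probability at most $\delta/4$, answer $i$ immediately. Otherwise run the procedure with $r=1$, and answer $i$ if it terminates.

Under any $\lambda\in\cR$, the error probability is at most $\delta/4+e\delta/4<\delta$. The expected cost under $\mu$ is at most $CF\ln(2+\min\{K,4F/\delta\})$. Let $F$ decrease to $F_{\delta/4}(\mu)$.
\end{proof}

Theorems~\ref{thm:lb} and~\ref{thm:instance} prove~\eqref{eq:main1}. With no restriction on the answers, they also identify $S_\delta(\mu)$ with $F_\delta(\mu)$, up to logarithmic factors and a constant factor in the risk. They apply to linear, kernel, Lipschitz and arbitrary nonparametric models alike.

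One consequence concerns lower bound techniques. No argument about a single instance can exceed $T^*\ell$ by more than the logarithm in~\eqref{eq:ub1}. A larger lower bound must concern the worst or the average of several instances, as those of \citet{Simchowitz} and \citet{Chen} do.

\begin{remark}
The strategies above are $\delta$-correct on all of $\cR$, but they may never stop on instances other than $\mu$. To remedy this, alternate their observations with those of any other $\delta$-correct strategy, and return the first answer produced. The result is $2\delta$-correct, and it is slower than the faster of the two by at most a factor two, up to one observation.
\end{remark}

\subsection{The Logarithm is Necessary}

The factor in~\eqref{eq:ub1} is attained even by two disjoint hypotheses.

\begin{theorem}\label{thm:log}
Let $K<\infty$, $\cR_1=\{0\}$, $\cR_2=\{\lambda\in[0,1]^K:\|\lambda\|_2\ge1\}$ and $\cR=\cR_1\cup\cR_2$. Then $T^*(0)=2K$, and for all $\delta\le1/10$,
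\[S_\delta(0)\ge c\,T^*(0)\,\ell\,\ln(2+K/\ell).\]
\end{theorem}

The proof is in Appendix~\ref{app:log}. It uses about $\ln(K/\ell)$ families of alternatives of different sparsity. Each family costs $K\ell$ observations, and a maximal inequality shows that no adaptive strategy can share this cost between the families.

\section{A UNIFORMLY OPTIMAL STRATEGY}\label{sec:strategy}

We now look for a single strategy, which knows the problem but not the instance. From here on $K$ is finite.

\subsection{The Track-Commit-Test Strategy}\label{sec:algo}

In this subsection and the next, the arms belong to a general one-parameter exponential family. Let $f_y$ be the density with mean $y$, and let $\phi(y)$ be its natural parameter. We assume that $J$ is a closed interval of means, and that there are constants $\kappa,v>0$ such that
\begin{equation}\label{eq:family}
|\phi(y)-\phi(z)|\le\kappa\sqrt{d(y,z)},\qquad\E_{X\sim f_y}[(X-y)^4]\le v^2\qquad(y,z\in J).
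\end{equation}
For Gaussian arms of known variance, this holds on $J=\mathbb R$ with $\kappa^2v=2\sqrt3$. For any family, it holds on every compact interval in the interior of the set of means, because the variance is then bounded above and below. In these two subsections, constants depend only on $\gamma=\kappa^2v$.

Write $\|u\|_w^2=\sum_aw_au_a^2$ and
\[g(\theta,w,i)=\min\big\{1,\sqrt{D(\theta,w,i)}\big\},\qquad g^*(\theta)=\sup_{w,i}g(\theta,w,i).\]
Then $g^*(\mu)=T^{-1/2}$, where $T=\max\{1,T^*(\mu)\}$.

Optimal weights and optimal answers need not be continuous in the instance. The only regularity that we use is the following inequality, which holds in every problem:
\begin{equation}\label{eq:lip}
|g(\theta,w,i)-g(\theta',w,i)|\le\kappa\|\theta-\theta'\|_w\qquad(\theta,\theta'\in J^K).
\end{equation}
To see it, fix $\lambda$ and let $\Psi(\theta)=\sum_aw_ad(\theta_a,\lambda_a)$. We have $\partial_yd(y,z)=\phi(y)-\phi(z)$. By~\eqref{eq:family} and the Cauchy--Schwarz inequality, the derivative of $\Psi$ in a direction $u$ is at most $\kappa\|u\|_w\sqrt\Psi$ in absolute value. So $\sqrt\Psi$ is $\kappa$-Lipschitz for $\|\cdot\|_w$. Taking the infimum over $\lambda$ and the minimum with $1$ preserves this property.

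The strategy works in rounds $j=1,2,\dots$, each of which uses only new observations. For a constant $B\ge1$ fixed in the proof, put
\[\beta_j=BK+\ln\frac{j(j+1)}\delta,\qquad\eta_j=(K/\beta_j)^{1/3},\qquad n_j=\big\lceil2^j/\eta_j^2\big\rceil.\]
Round $j$ has three steps.
\begin{enumerate}
\item \textbf{Track.} Observe each arm $n_j$ times. Then repeat the following for $s=1,\dots,Kn_j$. Let $\theta^s$ be the vector of empirical means of this round, projected onto $J^K$. Choose $(w^s,i^s)$ with $g(\theta^s,w^s,i^s)\ge g^*(\theta^s)-n_j^{-1/2}$, and observe an arm drawn from $w^s$.
\item \textbf{Commit.} Draw $U$ uniformly in $\{1,\dots,Kn_j\}$. Set $(\theta,w,i)=(\theta^U,w^U,i^U)$ and $\hat g=g(\theta,w,i)$. If $\hat g<2^{-j/2}$, go to the next round.
\item \textbf{Test.} Let $t_0=\lceil\beta_j/\hat g^2\rceil$. For $t=t_0,\dots,3t_0$, collect observations so that each arm $a$ has been observed $N_a(t)=\lceil tw_a\rceil$ times in this step. Denote them by $X_{a,m}$. Stop and answer $i$ as soon as
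\begin{equation}\label{eq:stop}
\inf_{\lambda\in\Lambda_i}\ \sum_a\sum_{m\le N_a(t)}\ln\frac{f_{\theta_a}(X_{a,m})}{f_{\lambda_a}(X_{a,m})}\ \ge\ \beta_j.
\end{equation}
If this never happens, go to the next round.
\end{enumerate}
The choices in the first step can be made measurably. By~\eqref{eq:lip}, a countable family of pairs $(w,i)$ has the same upper envelope $g^*$, and one takes the first pair that qualifies.

Exploring first and verifying afterwards is an established scheme \citep{Karnin,Chen}. Two features make it sharp here. First, we commit to a random iterate, as in online-to-batch conversions \citep{CCG}. This controls the estimation error in the data-dependent norm $\|\cdot\|_w$ without a union bound over the arms. Second, the test runs sequential probability ratio tests \citep{Wald} in parallel. Its duration then adjusts to the actual estimation error, and no tolerance has to be fixed in advance.

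\subsection{Sample Complexity of the Strategy}\label{sec:upper}

\begin{theorem}\label{thm:uniform}
Assume~\eqref{eq:family}. There are constants $B$ and $C$, depending only on $\gamma$, with the following property. For every $K$-armed problem and every $\delta\in(0,1)$, Track-Commit-Test is $\delta$-correct, and for all $\mu\in\cR$,
\[\E_\mu[\tau]\le T\big(L+CK^{1/3}L^{2/3}+CK\big),\]
where $T=\max\{1,T^*(\mu)\}$ and $L=\ln(1/\delta)+2\ln(1+\ln T)$.
\end{theorem}

We use two standard facts about the mean $Y_m$ of $m$ independent observations with mean $y\in J$:
\begin{equation}\label{eq:moments}
\E\Big[\sup_{m\ge n}(Y_m-y)^2\Big]\le\frac{4v}n,\qquad\E\big[(Y_m-y)^4\big]\le\frac{3v^2}{m^2}.
\end{equation}
The first is Doob's inequality for the backward martingale $(Y_m)$. The second follows by expanding the fourth power.

\begin{lemma}\label{lem:track}
Consider round $j$ under $\mu$, and let $n=n_j$. There is a random variable $Z\ge0$, determined by the first two steps, such that
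\[\hat g\ge T^{-1/2}-Z,\qquad\kappa\|\theta-\mu\|_w\le Z,\qquad\E[Z^2]\le C/n.\]
Moreover, $\E[\|\theta-\mu\|_2^2]\le4vK/n$. The constant $C$ does not depend on $B$.
\end{lemma}

\begin{proof}
Fix a pair $(w^*,i^*)$ with $g(\mu,w^*,i^*)\ge T^{-1/2}-n^{-1/2}$, and let
\[Z=\kappa\|\theta-\mu\|_w+\kappa\|\theta-\mu\|_{w^*}+2n^{-1/2}.\]
By construction $\hat g\ge g(\theta,w^*,i^*)-n^{-1/2}$, so~\eqref{eq:lip} gives $\hat g\ge T^{-1/2}-Z$.

Attach to each arm an infinite sequence of observations for this step. Let $e_{a,m}$ be the squared error of the mean of the first $m$ observations of arm $a$. Projection onto $J$ can only reduce the error, so $(\theta_a-\mu_a)^2\le\sup_{m\ge n}e_{a,m}$. By~\eqref{eq:moments}, $\E[\|\theta-\mu\|_2^2]\le4vK/n$ and $\E[\|\theta-\mu\|_{w^*}^2]\le4v/n$.

It remains to treat the random weights $w$. Let $a_s$ be the arm drawn from $w^s$. Then
\[Kn\;\E\big[\|\theta-\mu\|_w^2\big]=\E\sum_{s\le Kn}\|\theta^s-\mu\|_{w^s}^2=\E\sum_{s\le Kn}(\theta^s_{a_s}-\mu_{a_s})^2.\]
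Term $s$ of the last sum is at most $e_{a_s,m}$, where $m\ge n$ is the number of earlier observations of $a_s$. No pair $(a,m)$ occurs twice. Using $e_{a,m}\le v/n+ne_{a,m}^2/(4v)$ and~\eqref{eq:moments}, we bound the expectation by
\[Kv+\frac n{4v}\,K\sum_{m\ge n}\frac{3v^2}{m^2}\le3Kv.\]
Hence $\E[\|\theta-\mu\|_w^2]\le3v/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\textbf{Correctness.} Let $\lambda\in\cR$ be the true instance, and condition on the first two steps of round $j$. An error in this round requires $\lambda\in\Lambda_i$. It then requires the likelihood ratio of $\theta$ to $\lambda$ to reach $e^{\beta_j}$. This ratio is a nonnegative martingale with mean $1$, so Ville's inequality bounds the probability by $e^{-\beta_j}\le\delta/(j(j+1))$. These bounds sum to $\delta$.

\medskip\noindent\textbf{A sufficient condition for stopping.} Let the instance be $\mu$, with $T<\infty$. Fix a round $j$, and write $\beta=\beta_j$ and $\eta=\eta_j\le1$. Suppose that the third step is reached. Sums over $a$ are restricted to the arms with $w_a>0$, and $\bar X_a(t)$ is the mean of the first $N_a(t)$ observations of arm $a$ in that step. In an exponential family,
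\[\ln\frac{f_y(X)}{f_z(X)}=d(y,z)+(\phi(y)-\phi(z))(X-y).\]
By~\eqref{eq:family} and the Cauchy--Schwarz inequality, the sum in~\eqref{eq:stop} is thus at least $I-\sqrt I\,V_t$, where
\[I=\sum_aN_a(t)\,d(\theta_a,\lambda_a)\ge t\hat g^2,\qquad V_t^2=\kappa^2\sum_aN_a(t)\big(\bar X_a(t)-\theta_a\big)^2.\]
Consequently,~\eqref{eq:stop} holds whenever
\begin{equation}\label{eq:suff}
\hat g\sqrt t\ge\sqrt\beta+V_t.
\end{equation}

Define $W\ge0$ by
\[W^2=\max_{t_0\le t\le3t_0}\kappa^2\sum_aN_a(t)\big(\bar X_a(t)-\mu_a\big)^2,\]
as if the step were run to its end. Put $W=0$ if the step is not reached. Since $N_a(3t_0)\le3N_a(t_0)$, \eqref{eq:moments} gives $\E[W^2]\le12\gamma K$. Now set
\[\xi=2^{j/2}Z+\frac{W+\kappa\|\theta-\mu\|_2}{\sqrt\beta}.\]
By Lemma~\ref{lem:track},
\[\E[\xi]\le C\big(\sqrt{2^j/n_j}+\sqrt{K/\beta}\big)\le C_0\eta,\]
where $C_0\ge1$ does not depend on $B$.

When the third step is reached, $\hat g\ge2^{-j/2}$. Since $N_a(t)\le tw_a+1$, the triangle inequality gives
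\[V_t\le W+\kappa\|\theta-\mu\|_2+\kappa\sqrt t\,\|\theta-\mu\|_w\le\xi\sqrt\beta+\xi\hat g\sqrt t.\]
For $\xi\le1/4$ we have $(1+\xi)^2/(1-\xi)^2\le1+8\xi\le3$. In that case,~\eqref{eq:suff} holds at
\[t=\big\lceil(1+8\xi)\beta/\hat g^2\big\rceil\in[t_0,3t_0],\]
and the strategy stops by that time.

\medskip\noindent\textbf{The cost of one round.} Suppose again that the third step is reached. The convexity of $z\mapsto z^{-2}$ and Lemma~\ref{lem:track} give
\[\hat g^{-2}\le T+2Z\hat g^{-3}\le T+2\xi\,2^j.\]
If $\xi\le1/4$, the third step therefore stops after at most $\beta T+10\xi\beta2^j+K+1$ observations. If $\xi>1/4$, it uses at most $3t_0+K\le12\xi\beta2^j+K+3$ observations. The first step uses $2Kn_j\le4\cdot2^j\eta\beta$ observations, and $K\le\eta\beta=K^{1/3}\beta^{2/3}$. Given that round $j$ takes place, its expected cost is thus at most
\begin{equation}\label{eq:round}
T\beta_j\,\bP(\text{round }j\text{ stops})+C\,2^jK^{1/3}\beta_j^{2/3}.
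\end{equation}

\medskip\noindent\textbf{The number of rounds.} Let $j_0=\lceil\log_2(4T)\rceil$. If $j\ge j_0$ and $\xi\le1/4$, then $\hat g\ge T^{-1/2}-Z\ge2^{-j/2}$. The third step is then reached, and it stops. Take $B=(16C_0)^3$, so that
\[\bP(\xi>1/4)\le4C_0\eta\le4C_0B^{-1/3}=1/4.\]
The rounds are independent, so the index $R$ of the last round satisfies $\bP(R\ge j_0+k)\le4^{-k}$ for $k\ge0$. Moreover, $\beta_j$ increases with $j$, $\beta_{j_0+k}\le\beta_{j_0}+2\ln(1+k)$, and $2^{j_0}\le8T$. Summing~\eqref{eq:round} over the rounds yields
\[\E_\mu[\tau]\le T\,\E[\beta_R]+C\sum_{j\ge1}\bP(R\ge j)\,2^jK^{1/3}\beta_j^{2/3}\le T\big(\beta_{j_0}+CK^{1/3}\beta_{j_0}^{2/3}\big).\]
Finally, $j_0+1\le4(1+\ln T)$, so $\beta_{j_0}\le L+CK$. The result follows.
\end{proof}

Consider Gaussian $\epsilon$-best arm identification, where at most $K$ answers are correct. Put $Q=K+\ln(1+\ln T^*(\mu))$. For $\ell\ge CQ$, Theorems~\ref{thm:lb} and~\ref{thm:uniform} show that Track-Commit-Test is within a factor $1+C(Q/\ell)^{1/3}$ of $S_\delta(\mu)$. This holds on every instance, including the non-regular ones excluded by \citet{GK21}.

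\begin{remark}
Since the constants do not depend on the problem, $K$ may grow with $\ell$. This gives a strategy for a continuum of arms. Let $\cR$ consist of $1$-Lipschitz functions from $[0,1]^q$ to $[0,1]$, with unit Gaussian noise and arbitrary regions. Take a grid of $O(\rho^{-q})$ points that is $\rho$-dense, and run the strategy on it, with each $\Lambda_i$ replaced by the set of restrictions of its elements. The result is $\delta$-correct for the original problem. Moving the mass of $w$ to the nearest grid points lowers $\sqrt{D(\mu,w,i)}$ by at most $\sqrt2\rho$. With $\rho=\ell^{-1/(q+3)}$, Theorem~\ref{thm:uniform} therefore gives
\[\E_\mu[\tau]\le T^*(\mu)\,\ell+O\big(\ell^{1-1/(q+3)}\big)\]
for each fixed $\mu$ with $T^*(\mu)<\infty$. For Lipschitz optimization, the problem raised at the end of \citet{GK21}, the behavior of $T^*$ at small tolerance is determined by \citet{Zhao}.
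\end{remark}

\subsection{Optimality of the Remainder}

A term of order $T\ln\ln T$ is already needed with one arm. Indeed, \citet{Farrell} proved that every test of the sign of a Gaussian mean with risk $\delta<1/2$ satisfies
\[\limsup_{\mu\to0}\frac{\mu^2\,\E_\mu[\tau]}{\ln\ln(1/|\mu|)}>0,\]
and $T^*(\mu)=2/\mu^2$ in that problem.

The other two terms are both needed for one simple task, that of \emph{finding a positive arm}. Here the arms are Gaussian, $\cR=[0,1]^K\setminus\{0\}$, and $\cR_i=\{\mu\in\cR:\mu_i>0\}$ for $i=1,\dots,K$. For $K\ge2$ we have $D(\mu,w,i)=w_i\mu_i^2/2$, so $T^*(\mu)=2/\max_a\mu_a^2$.

\begin{theorem}\label{thm:remainder}
There are universal constants $c,\delta_0>0$ with the following property. For all $K\ge2$ and $\delta\le\delta_0$, every $\delta$-correct strategy for finding a positive arm has an instance $\mu$ with $T^*(\mu)\le8$ on which
\[\E_\mu[\tau]\ge T^*(\mu)\big(\ell+cK^{1/3}\ell^{2/3}+cK\big).\]
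\end{theorem}

The proof is in Appendix~\ref{app:remainder}. The exponent comes from the need to commit to one of several correct answers. Finding the cheapest answer to relative precision $\eta$ costs about $K/\eta^2$ observations, and these do not help to certify the answer finally chosen. Missing the cheapest answer costs about $\eta\ell$.

Theorems~\ref{thm:uniform} and~\ref{thm:remainder} locate the asymptotic regime. Over all $K$-armed Gaussian problems and all instances with $T^*\le8$, the best achievable worst-case ratio $\E_\mu[\tau]/(T^*(\mu)\ell)$ tends to $1$ as $\delta\to0$ if and only if $K/\ell\to0$.

\section{CONCLUSION}

The characteristic time describes active testing at a fixed risk, and the error of this description is now known in order of magnitude. Certifying a given instance costs at most one extra logarithm, in any Gaussian model. Not knowing the instance can cost an additional $T^*(K^{1/3}\ell^{2/3}+K)$ observations and an iterated logarithm, and never more.

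These statements are sharp over the class of all problems, and particular problems can be easier. For best-arm identification, the term $KT^*$ can be greatly reduced \citep{AKL,YZZ}. For disjoint regions and very small $\delta$, the remainder of \citet{DKM} is smaller than ours. It would be interesting to find the optimal uniform remainder for disjoint regions, and a parameter of the problem that can replace $K$ in Theorem~\ref{thm:uniform}. We have also left computation aside: like Track-and-Stop, our strategy needs an approximate solution of the max-min problem that defines $T^*$.

\appendix

\section{PROOF OF THEOREM~\ref{thm:log}}\label{app:log}

We have $D(0,w,1)=\min_aw_a/2$, so $T^*(0)=2K$. If $K\le2^{10}\ell$, the claim follows from Theorem~\ref{thm:lb} with $M=1$. Assume then that $K>2^{10}\ell$. The set $\mathcal J$ of integers $j$ with $4\ell\le4^j\le K/4$ has at least $c\ln(2+K/\ell)$ elements. Fix a $\delta$-correct strategy with $\E_0[\tau]<\infty$, and let $N_a$ be its total number of observations of arm $a$.

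\paragraph{Brownian representation.} Under $\bP_0$, realize the observations of arm $a$ as the unit increments of a Brownian motion $B_a$, with independent motions for different arms. The event $(N_a\le m)$ says that the strategy never requests observation number $m+1$ of arm $a$. Hence $N_a$ is a stopping time for $B_a$, once the other motions and the internal randomness are placed in the initial $\sigma$-field. With $B_a^*=\max_{t\le N_a}|B_a(t)|$, Doob's inequality gives $\E_0[(B_a^*)^2]\le4\E_0[N_a]$.

\paragraph{Each scale requires information.} For $j\in\mathcal J$, let $h_j=2^{-j}$ and $p_j=2\cdot4^j/K\le1/2$. Draw $\lambda$ with independent coordinates, equal to $h_j$ with probability $p_j$ and to $0$ otherwise. By the Chernoff bound, fewer than $4^j$ coordinates are nonzero with probability at most $e^{-4^j/4}\le\delta$. Outside this event, $\lambda\in\cR_2$.

The event $E=(\tau<\infty,\ih=1)$ thus has probability at most $2\delta$ under the resulting mixture, while $\bP_0(E)\ge1-\delta$. At time $\tau$, the likelihood ratio of the mixture to $\bP_0$ is
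\[\prod_a\big(1-p_j+p_j\Gamma_{a,j}(N_a)\big),\qquad\text{where }\ \Gamma_{a,j}(t)=e^{h_jB_a(t)-h_j^2t/2}.\]
The data-processing inequality yields
\begin{equation}\label{eq:info}
\sum_a\E_0\big[-\ln\big(1-p_j+p_j\Gamma_{a,j}(N_a)\big)\big]\ge(1-\delta)\ln\frac1{2\delta}-\ln2\ge\frac\ell4.
\end{equation}

\paragraph{The scales cannot share it.} Fix $a$ and $j$, and drop these indices from $p$, $h$ and $\Gamma$. Let $E_{a,j}$ be the event that $\Gamma$ reaches $2$ by time $N_a$. Let $\sigma$ be the minimum of $N_a$ and this hitting time. Since $\ln\frac{1+p}{1-p}\le3p$, and $-\ln(1+z)\le-z+z^2$ for $z\ge-1/2$,
\begin{align*}
-\ln\big(1-p+p\Gamma(N_a)\big)&\le-\ln\big(1-p+p\Gamma(\sigma)\big)+3p\,\ind_{E_{a,j}}\\
&\le-p(\Gamma(\sigma)-1)+p^2(\Gamma(\sigma)-1)^2+3p\,\ind_{E_{a,j}}.
\end{align*}
The stopped martingale is bounded by $2$. Therefore $\E_0[\Gamma(\sigma)]=1$ and
\[\E_0\big[(\Gamma(\sigma)-1)^2\big]=h^2\,\E_0\int_0^\sigma\Gamma(t)^2\,dt\le4h^2\,\E_0[N_a].\]

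We now sum over $j\in\mathcal J$. On the one hand, $p_jh_j^2=2/K$ and $\sum_jp_j\le2/3$, so $\sum_j4p_j^2h_j^2\le6/K$. On the other hand, $E_{a,j}$ implies $2^j\ln2\le B_a^*$, so $\sum_j4^j\ind_{E_{a,j}}\le3(B_a^*)^2$. This gives
\[\sum_j3p_j\,\bP_0(E_{a,j})\le\frac{18}K\,\E_0\big[(B_a^*)^2\big]\le\frac{72}K\,\E_0[N_a].\]
Summing~\eqref{eq:info} over $j\in\mathcal J$, we obtain $|\mathcal J|\,\ell/4\le78\,\E_0[\tau]/K$. This proves the theorem.\qed

\section{PROOF OF THEOREM~\ref{thm:remainder}}\label{app:remainder}

Fix a $\delta$-correct strategy. Let $u$ be the supremum of $\E_\mu[\tau]/T^*(\mu)-\ell$ over the instances with $T^*(\mu)\le8$. It suffices to prove that $u\ge c(K^{1/3}\ell^{2/3}+K)$, and we may assume that $u$ is finite. Let $N_a$ be the total number of observations of arm $a$, and put $p=(4e)^{-2}$.

\paragraph{Case 1: $K\le\ell$.} Let $\eta=(K/\ell)^{1/3}\le1$, so that $K/\eta^2=\eta\ell=K^{1/3}\ell^{2/3}$. Let $\mu^0$ have all its coordinates equal to $1/2$. Let $\mu^a$ be obtained by raising coordinate $a$ to $(1+\eta)/2$.

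For any of these instances $\mu$, put $G=N_{\ih}\,\mu_{\ih}^2/2$. For each $i$, apply Lemma~\ref{lem:com} to the event $(\tau<\infty,\ih=i)$ and to the alternative obtained by setting $\mu_i$ to zero. Summing over $i$ and using~\eqref{eq:laplace}, we get
\begin{equation}\label{eq:G}
\E_\mu[e^{-sG}]\le K\delta^{s/(1+s)},\qquad\E_\mu[G]\ge\ell-r,\quad\text{where }r=2\sqrt{\ell\ln K}.
\end{equation}

We claim that $u+r\ge p\eta\ell/4$. This is clear if $u+r>\eta\ell/8$, so assume that $u+r\le\eta\ell/8=K/(8\eta^2)$. Under $\mu^0$ we have $T^*=8$ and $N_{\ih}=8G$. Hence
\[\sum_a\E_{\mu^0}\big[N_a\ind_{(\ih\ne a)}\big]=\E_{\mu^0}[\tau-N_{\ih}]\le8(u+r)\le K/\eta^2.\]
At least $K-1\ge K/2$ arms satisfy $\bP_{\mu^0}(\ih=a)\le1/2$. One of them also satisfies $\E_{\mu^0}[N_a\ind_{(\ih\ne a)}]\le2/\eta^2$. For this arm, Markov's inequality shows that the event
\[E=\big(\tau<\infty,\ \ih\ne a,\ N_a\le8/\eta^2\big)\]
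has probability at least $1/4$ under $\mu^0$. On $E$, the information collected against $\mu^a$ is $N_a\eta^2/8\le1$. Lemma~\ref{lem:com} with $s=1$ then gives $\bP_{\mu^a}(\ih\ne a)\ge p$.

Now work under $\mu^a$. By~\eqref{eq:G} with $s=1$,
\[\bP_{\mu^a}(G\le\ell/4)\le Ke^{-\ell/4}\le\ell e^{-\ell/4}\le p/2\]
if $\delta_0$ is small enough. Therefore $\E_{\mu^a}[G\ind_{(\ih\ne a)}]\ge p\ell/8$. Moreover,
\[\tau\ge N_{\ih}\ge T^*(\mu^a)\,G\,\big(1+2\eta\,\ind_{(\ih\ne a)}\big).\]
Taking expectations gives $\ell+u\ge\ell-r+p\eta\ell/4$, which is the claim.

Since $\ln K\le K^{2/3}$, we have $r\le2K^{1/3}\ell^{1/2}\le p\eta\ell/8$ if $\delta_0$ is small enough. Thus
\begin{equation}\label{eq:case1}
u\ge(p/8)\,K^{1/3}\ell^{2/3}.
\end{equation}
This settles the first case, because $K\le K^{1/3}\ell^{2/3}$ there.

\paragraph{Case 2: $K>\ell$.} It suffices to prove that $u\ge cK$. We first use the strategy to solve the problem with $K'=\lfloor\ell\rfloor\ge2$ arms, by adding $K-K'$ fictitious arms of mean zero. When a fictitious arm is requested, we draw and discard an observation of arm $1$, and we supply a simulated standard Gaussian variable. When a fictitious arm is returned, we answer $1$. The new strategy is $\delta$-correct and has the same duration, and the characteristic times are unchanged. So~\eqref{eq:case1} gives $u\ge p\ell/16$.

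Next, consider the instances $e_a$, with mean $1$ on arm $a$ and $0$ elsewhere. They have $T^*(e_a)=2$. Let $n=\lfloor K/2\rfloor-1$, and let $\bP_0$ be the law of the run when all the means are zero. The runs under $e_a$ and under $0$ have the same law until arm $a$ is first observed. Hence
\[\bP_{e_a}(\tau\le n,\ih=a)\le\bP_0\big(a\text{ is among the first }n\text{ arms observed}\big)+\bP_0(\tau\le n,\ih=a).\]
The right side sums over $a$ to at most $n+1\le K/2$. Some $a$ therefore satisfies $\bP_{e_a}(\tau\le n)\le1/2+\delta\le3/4$, so that $\E_{e_a}[\tau]\ge(n+1)/4\ge K/12$. This means that $\ell+u\ge K/24$. Together with $\ell\le16u/p$, it gives $u\ge cK$.\qed

\end{document}
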